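\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\e}{\epsilon}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short proof of the classification of constant curvature hypersurfaces of $\Sf^n\times\R$ and $\Hy^n\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the Manfio--Tojeiro classification of constant curvature hypersurfaces of $\Sf^n\times\R$ and $\Hy^n\times\R$, $n\geq 3$, from the equations of Gauss and Weingarten alone.
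\end{abstract}

\section{Introduction}

The products $\Sf^n\times\R$ and $\Hy^n\times\R$ of a sphere or a hyperbolic space with a line are among the simplest ambient spaces beyond the space forms. Their complete surfaces of constant curvature were studied by Aledo, Espinar and G\'alvez \cite{AEG}. For $n\geq3$, Manfio and Tojeiro \cite{MT} found all hypersurfaces of constant sectional curvature, complete or not. These are open subsets of slices or of certain complete rotation hypersurfaces, except when $n=3$, where there are further examples built from flat surfaces of $\Sf^3$ and $\Hy^3$. The classification has since been extended to all products of two space forms \cite{CT,KNT}, where the case of a one-dimensional factor is quoted from \cite{MT}.

The proof in \cite{MT} has four stages. First, Moore's theory of flat bilinear forms \cite{Mo} shows that the gradient $T$ of the height function is a principal direction. Second, the Codazzi equation and a refinement of a criterion of Dillen, Fastenakels and Van der Veken \cite{DFV} show that the hypersurface is rotational, outside an exceptional case in dimension three. Third, the rotation hypersurfaces are treated type by type as warped products, with completeness partly taken from \cite{AEG}. Fourth, the exceptional case is reduced to a classification of constant angle hypersurfaces. Leandro, Pina and dos Santos \cite{LPS}, working on Einstein hypersurfaces, observed that the conclusion of the first stage follows directly from the Gauss equation. With that shortcut, the argument of \cite{MT} is the simplest one we know of.

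The purpose of this note is to replace the second and third stages by one computation. Write $(p,h)$ for the immersion and $(\eta,\nu)$ for its unit normal. Let $c$ be its curvature and $\e=\pm1$ that of the first factor. Outside the slices and the exceptional case, the Gauss equation determines the shape operator, and the Weingarten formula then says that the vector
\[
W=p+\frac{\eta}{\sqrt{c-\e}}
\]
has a constant direction. If $v$ is a constant vector in that direction, the hypersurface satisfies
\[
\e\ip{p}{v}=u(h),\qquad\text{where}\quad u''=\frac{\e c}{c-\e}\,u .
\]
Rotational symmetry, completeness and the list of examples are all read off from this equation. The computation is the same for both signs of $\e$, all values $c>\e$ and all types of rotation. It is global and remains valid at the zeros of $T$. It also shows that, for $n=3$, a connected hypersurface cannot be exceptional at some points only. The exceptional case needs just one more linear differential equation. Neither the Codazzi equation nor any result of the papers cited above is used.

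Several ideas are borrowed. Lemma~\ref{le:basic} combines the observation of \cite{LPS} with the comparison of principal curvatures in \cite[Section~7]{MT}. In Section~\ref{sec:three} we follow the integral curves of $T$, as in \cite{MT,To}. The vector $W$ imitates the classical construction of the center of an umbilical hypersurface. The closest precedent for our equation is in the work of Kim, Nikolayevsky and Tojeiro \cite{KNT}, where sections by degenerate hyperplanes describe constant curvature hypersurfaces in products of two nonflat space forms, as well as the flat hypersurfaces of $\R^k\times\Hy^{n-k+1}$ for $1\leq k\leq n-3$.

\section{Preliminaries}

For $\e=\pm1$, let $\Ee^{n+1}$ be $\R^{n+1}$ with the quadratic form $\ip xx=\e x_1^2+x_2^2+\dots+x_{n+1}^2$, and let
\[
\Q^n_\e=\{x\in\Ee^{n+1}:\ip xx=\e\},\qquad\text{with $x_1>0$ if $\e=-1$}.
\]
Thus $\Q^n_1=\Sf^n$ and $\Q^n_{-1}=\Hy^n$. We use coordinates $(x,t)$ on $\Q^n_\e\times\R$. Throughout, $M^n$ is a connected Riemannian manifold, and we write $M^n_c$ when it has constant sectional curvature $c$.

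Let $f=(p,h)\colon M^n\to\Q^n_\e\times\R\subset\Ee^{n+1}\times\R$ be an isometric immersion. Let $N=(\eta,\nu)$ be a local unit normal field with shape operator $A$, and set $T=\grad h$. The vertical unit vector is $(0,1)=f_*T+\nu N$, so
\begin{equation}\label{eq:alg}
\ip\eta p=0,\qquad \ip\eta\eta=\|T\|^2=1-\nu^2,\qquad dp(T)=-\nu\eta .
\end{equation}
The derivative $dN(X)$ in $\Ee^{n+1}\times\R$ is $-f_*AX$ plus a multiple of $(p,0)$. The multiple is found from $\ip{d\eta(X)}p=-\ip\eta{dp(X)}=\nu\,dh(X)$. Hence the Weingarten formula takes the form
\begin{equation}\label{eq:wein}
d\eta(X)=-dp(AX)+\e\nu\,dh(X)\,p,\qquad d\nu(X)=-\ip{AT}X .
\end{equation}
With $\beta(X,Y)=\ip{dp(X)}{dp(Y)}=\ip XY-\ip XT\ip YT$, the Gauss equation is
\begin{equation}\label{eq:gauss}
\begin{split}
\ip{R(X,Y)Z}V={}&\e\big(\beta(X,V)\beta(Y,Z)-\beta(X,Z)\beta(Y,V)\big)\\
&+\ip{AX}V\ip{AY}Z-\ip{AX}Z\ip{AY}V .
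\end{split}
\end{equation}

\section{A basic lemma}

For an isometric immersion $f\colon M^n_c\to\Q^n_\e\times\R$, put
\[
q=c-\e\nu^2 .
\]
This function does not depend on the sign of $N$, so it is defined on all of $M^n_c$.

\begin{lemma}\label{le:basic}
Let $f\colon M^n_c\to\Q^n_\e\times\R$ be an isometric immersion with $n\geq3$.
\begin{itemize}
\item[(i)] If $c=\e$, then $T=0$ everywhere.
\item[(ii)] Suppose that $c\neq\e$, and that $n\geq4$ or $q$ has no zeros. Then $c>\e$, and there is a smooth unit normal field on $M^n_c$ for which
\begin{equation}\label{eq:A}
AX=\mu X+\frac\e\mu\ip XT\,T,\qquad \mu=\sqrt{c-\e}.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
At a given point, take an orthonormal basis $e_1,\dots,e_n$ with $Ae_i=\lambda_ie_i$, and set $T_i=\ip T{e_i}$. For distinct $i,j,k$, equation \eqref{eq:gauss} gives
\[
0=\ip{R(e_i,e_k)e_k}{e_j}=-\e\,T_iT_j .
\]
Since $n\geq3$, at most one $T_i$ is nonzero, and we may assume that $T=T_1e_1$. By \eqref{eq:gauss}, the plane of $e_i$ and $e_j$ has curvature $\lambda_i\lambda_j+\e(1-T_i^2-T_j^2)$. Therefore
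\begin{equation}\label{eq:products}
\lambda_i\lambda_j=c-\e,\qquad\lambda_1\lambda_i=q\qquad(i,j\geq2,\ i\neq j).
\end{equation}

If $c=\e$, then $\lambda_2$ or $\lambda_3$ vanishes, so $\e\|T\|^2=q=0$. This proves (i).

In case (ii), the numbers $\lambda_2,\dots,\lambda_n$ are nonzero, and so is $\lambda_1$ if $n=3$. Given distinct $i,j\geq2$, there is thus a third index $k$ with $\lambda_k\neq0$. By \eqref{eq:products}, $\lambda_k\lambda_i=\lambda_k\lambda_j$. Hence $\lambda_2=\dots=\lambda_n$, and this common value has square $c-\e$. So $c>\e$, and for exactly one of the two unit normals the common value is $\mu$. For that normal, $\lambda_1=q/\mu=\mu+\e\|T\|^2/\mu$, which is \eqref{eq:A}.

The right-hand side of \eqref{eq:A} is a continuous, nowhere zero tensor. The chosen normal therefore differs from any smooth local one by a locally constant sign, so it is smooth.
\end{proof}

\section{Rotation hypersurfaces}\label{sec:rot}

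In this section $c>\e$, and
\[
\mu=\sqrt{c-\e},\qquad\kappa=\frac{\e c}{\mu^2},\qquad\omega=\sqrt{|\kappa|}.
\]
The following proposition is the main step of the proof.

\begin{proposition}\label{prop:key}
Suppose that $f=(p,h)\colon M^n_c\to\Q^n_\e\times\R$ satisfies \eqref{eq:A}. Then there are a nonzero vector $v\in\Ee^{n+1}$ and a solution $u\colon\R\to\R$ of $u''=\kappa u$ such that, on all of $M^n_c$,
\begin{gather}
\e\ip pv=u(h)>0,\label{eq:implicit}\\
\ip vv=\kappa\,u(h)^2-u'(h)^2=\frac{\e q}{\mu^2}\,u(h)^2 .\label{eq:norm}
\end{gather}
\end{proposition}

\begin{proof}
Set $W=p+\eta/\mu$. By \eqref{eq:alg},
\begin{equation}\label{eq:Walg}
\e\ip pW=1,\qquad\ip WW=\e+\frac{1-\nu^2}{\mu^2}=\frac{\e q}{\mu^2}.
\end{equation}
Inserting \eqref{eq:A} into \eqref{eq:wein} and using $dp(T)=-\nu\eta$, we get $d\eta=-\mu\,dp+\e\nu\,W\,dh$. We also have $AT=(q/\mu)T$. Thus
\begin{equation}\label{eq:dW}
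dW=\frac{\e\nu}\mu\,W\,dh,\qquad d\nu=-\frac q\mu\,dh .
\end{equation}
The vector $W$ is never zero, by \eqref{eq:Walg}, and its derivatives are multiples of itself. So it has a constant direction: if $1/\rho$ is its length in an auxiliary Euclidean norm, then $v=\rho W$ is constant.

Put $\sigma=-\e\nu\rho/\mu$. From $d(\rho W)=0$ and \eqref{eq:dW} we obtain
\[
d\rho=\sigma\,dh,\qquad d\sigma=\frac{\e\,(q+\e\nu^2)}{\mu^2}\,\rho\,dh=\kappa\rho\,dh .
\]
In other words, $e^{-hK}\binom\rho\sigma$ has zero differential, where $K=\left(\begin{smallmatrix}0&1\\ \kappa&0\end{smallmatrix}\right)$. It is therefore constant, which means that $\rho=u(h)$ and $\sigma=u'(h)$ for a solution $u$ of $u''=\kappa u$. Finally, \eqref{eq:Walg} gives $\e\ip pv=\rho$ and $\ip vv=\e q\rho^2/\mu^2=\kappa\rho^2-\sigma^2$.
\end{proof}

It remains to put \eqref{eq:implicit} in normal form. Consider the following subsets of $\Q^n_\e\times\R$.
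\[
\begin{array}{c|c|c|l|l}
 &\e&c&\text{equation}&\text{type}\\ \hline
\Sigma_0&1&c>1&\omega x_1=\cosh\omega t&\text{spherical}\\
\Sigma_1&-1&-1<c<0&\omega x_1=\sinh\omega t&\text{spherical}\\
\Sigma_2&-1&-1<c<0&\omega x_{n+1}=\cosh\omega t&\text{hyperbolic}\\
\Sigma_3&-1&-1<c<0&x_1+x_{n+1}=e^{\omega t}&\text{parabolic}\\
\Sigma_4&-1&c=0&x_1=t&\text{spherical}\\
\Sigma_5&-1&c=0&x_1+x_{n+1}=1&\text{parabolic}\\
\Sigma_6&-1&c>0&\omega x_1=\cos\omega t,\ \ |\omega t|<\pi/2&\text{spherical}
\end{array}
\]
Note that $\Sigma_5$ is the product of a horosphere with $\R$.

\begin{proposition}\label{prop:list}
Each $\Sigma_i$ is a complete embedded rotation hypersurface. If $f\colon M^n_c\to\Q^n_\e\times\R$ satisfies \eqref{eq:A}, then, up to an isometry of $\Q^n_\e\times\R$, its image is an open subset of one of the $\Sigma_i$ listed for the given $\e$ and $c$.
\end{proposition}

\begin{proof}
Each $\Sigma_i$ is given by an equation $F=\e\ip xv-u(t)=0$, where $\kappa u^2-u'^2=\ip vv$ and $u>0$ along $\Sigma_i$. At its points,
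\[
\grad F=\big(\e(v-ux),\,-u'\big),\qquad\|\grad F\|^2=\ip vv-\e u^2+u'^2=\frac{u^2}{\mu^2}>0 .
\]
So $\Sigma_i$ is an embedded hypersurface. It is a closed subset (for $\Sigma_6$, use $x_1\geq1$), and hence it is complete. It is invariant under the isometries of $\Q^n_\e$ that fix $v$. That is, it is a rotation hypersurface whose axis is spanned by $v$ and the vertical direction.

Given $f$, take $v$ and $u$ from Proposition~\ref{prop:key}. Multiplying both by the same positive number, we may assume that $\delta=\ip vv=\kappa u^2-u'^2$ is $1$, $0$ or $-1$. Recall that $u$ is positive on the interval $h(M^n_c)$. After a change $t\mapsto\pm t+t_0$, the possibilities are as follows.
\begin{itemize}
\item If $\kappa>0$, then $u$ is $\omega^{-1}\cosh\omega t$, $e^{\omega t}$ or $\omega^{-1}\sinh\omega t$, for $\delta=1$, $0$ or $-1$ respectively.
\item If $\kappa=0$, then either $\delta=-1$ and $u=t$, or $\delta=0$ and, after one more rescaling, $u=1$.
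\item If $\kappa<0$, then $\delta=-1$ and $u=\omega^{-1}\cos\omega t$, with $|\omega h|<\pi/2$.
\end{itemize}
If $\e=1$, then $\kappa>0$ and $\delta=1$, and an isometry of $\Sf^n$ turns $\ip xv$ into $x_1$. If $\e=-1$, then $\kappa$ has the sign of $-c$. The linear form $-\ip xv$ is positive somewhere on $\Hy^n$, so an isometry of $\Hy^n$ turns it into $x_{n+1}$, $x_1+x_{n+1}$ or $x_1$, for $\delta=1$, $0$ or $-1$ respectively. Thus $f$ maps into one of the $\Sigma_i$. Its image is open there, because $f$ is an immersion and the dimensions agree.
\end{proof}

\begin{remark}\label{re:profiles}
The $\Sigma_i$ are exactly the rotation hypersurfaces of \cite[Section~4]{MT}, which are described there by their profile curves. To see this, put $b=\sqrt{|c|}$, so that $\omega=b/\mu$. The solutions of the equations in the table, apart from the cylinder $\Sigma_5$, are parametrized by
\[
\begin{array}{llll}
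\Sigma_0:&b\,x_1=\sqrt{c-\sin^2bs},&\sinh\omega t=-\mu^{-1}\cos bs,&0\leq bs\leq\pi,\\[2pt]
\Sigma_1:&b\,x_1=\sqrt{\sinh^2bs-c},&\cosh\omega t=\mu^{-1}\cosh bs,\ t>0,&s\geq0,\\[2pt]
\Sigma_2:&b\,x_{n+1}=\sqrt{\cosh^2bs+c},&\sinh\omega t=\mu^{-1}\sinh bs,&s\in\R,\\[2pt]
\Sigma_3:&x_1+x_{n+1}=e^{bs},&t=\mu s,&s\in\R,\\[2pt]
\Sigma_4:&x_1=\sqrt{1+s^2},&t=\sqrt{1+s^2},&s\geq0,\\[2pt]
\Sigma_6:&b\,x_1=\sqrt{c+\sin^2bs},&\sin\omega t=-\mu^{-1}\cos bs,&0\leq bs\leq\pi.
\end{array}
\]
This follows by substitution, using $\mu^2=c-\e$. The ranges of $s$ cover the whole of $x_1\leq1$ for $\Sigma_0$ and of $x_1\geq1$ for $\Sigma_1,\Sigma_4,\Sigma_6$. In the notation of \cite{MT}, the coordinate in the first formula of each row is $\sin k(s)$ for $\Sigma_0$, $\cosh k(s)$ for $\Sigma_1,\Sigma_4,\Sigma_6$, $\sinh k(s)$ for $\Sigma_2$, and $k(s)$ for $\Sigma_3$. Solving the second formula for $t$ gives the function $h(s)$ of \cite{MT}, up to an additive constant.
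\end{remark}

\section{Nonrotational examples in dimension three}\label{sec:three}

Let $(C_\e,S_\e)$ be $(\cos,\sin)$ if $\e=1$ and $(\cosh,\sinh)$ if $\e=-1$. Take a flat surface $g\colon L^2\to\Q^3_\e$ with unit normal $\zeta$, and let $g_s=C_\e(s)g+S_\e(s)\zeta$ be its parallel surfaces. The construction of \cite[Section~6]{MT} assigns to $g$ and a constant $B>0$ the hypersurface
\begin{equation}\label{eq:helix}
(z,s)\longmapsto\big(g_s(z),\,Bs\big)\in\Q^3_\e\times\R,
\end{equation}
restricted to its regular points.

\begin{proposition}\label{prop:three}
Let $f\colon M^3_c\to\Q^3_\e\times\R$ be an isometric immersion with $c\neq\e$ and $q=0$ everywhere. Then $0\leq\e c<1$. If $c=0$, the image of $f$ is an open subset of $M^2_0\times\R$ for an immersed flat surface $M^2_0$ of $\Q^3_\e$. If $c\neq0$, then $f$ is locally given by \eqref{eq:helix}, up to a vertical translation, with $B=\sqrt{\e/c-1}$.
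\end{proposition}

\begin{proof}
We have $\nu^2=\e c\neq1$, so $0\leq\e c<1$. Near a given point, choose $N$ with $\nu=\sqrt{\e c}$, and put $a=\|T\|=\sqrt{1-\e c}>0$ and $\zeta=-\eta/a$. Since $\nu$ is constant, $AT=0$ by \eqref{eq:wein}. Hence $A$ preserves $\{T\}^\perp$, and by \eqref{eq:gauss} its determinant there is $c-\e=-\e a^2$.

Let $L^2$ be a small piece of the level surface of $h$ through the point. After a vertical translation, $h=0$ on $L^2$. Then $g=p|_{L^2}$ is an isometric immersion into $\Q^3_\e$ with unit normal $\zeta$. By \eqref{eq:wein}, its shape operator is $-A/a$ restricted to $\{T\}^\perp$. This has determinant $-\e$, so $g$ is flat.

Along the integral curves of $T/a$, with parameter $r$, equations \eqref{eq:alg} and \eqref{eq:wein} read
\[
\frac{dp}{dr}=\nu\zeta,\qquad\frac{d\zeta}{dr}=-\e\nu\,p,\qquad\frac{dh}{dr}=a .
\]
In the coordinates $(z,r)$ obtained by flowing from $z\in L^2$, it follows that
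\[
f(z,r)=\big(g_{\nu r}(z),\,ar\big).
\]
If $c\neq0$, this is \eqref{eq:helix} with $s=\nu r$ and $B=a/\nu$. If $c=0$, then $f(z,r)=(g(z),r)$. In that case $M^2_0=p(M^3_0)$ is an immersed flat surface, being the union of countably many such $g(L^2)$, and $f(M^3_0)$ is open in $M^2_0\times\R$.
\end{proof}

\section{The main result}

We can now prove Theorems 7.1 and 7.2 of \cite{MT}. Both statements are understood up to an isometry of the ambient space.

\begin{theorem}[Manfio--Tojeiro]\label{thm:sphere}
If $n\geq3$ and $f\colon M^n_c\to\Sf^n\times\R$ is an isometric immersion, then $c\geq0$, and the following assertions hold.
\begin{itemize}
\item[(i)] For $c=0$, one has $n=3$, and $f(M^3_0)$ is open in $M^2_0\times\R$ for a flat surface $M^2_0$ of $\Sf^3$.
\item[(ii)] For $0<c<1$, one has $n=3$, and $f$ is locally of the form \eqref{eq:helix}.
\item[(iii)] For $c=1$, the image of $f$ is open in a slice $\Sf^n\times\{t\}$.
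\item[(iv)] For $c>1$, the image of $f$ is open in the complete rotation hypersurface $\Sigma_0$.
\end{itemize}
\end{theorem}

\begin{theorem}[Manfio--Tojeiro]\label{thm:hyp}
If $n\geq3$ and $f\colon M^n_c\to\Hy^n\times\R$ is an isometric immersion, then $c\geq-1$, and the following assertions hold.
\begin{itemize}
\item[(i)] For $c=-1$, the image of $f$ is open in a slice $\Hy^n\times\{t\}$.
\item[(ii)] For $-1<c<0$, either $n=3$ and $f$ is locally of the form \eqref{eq:helix}, or the image of $f$ is open in one of the complete rotation hypersurfaces $\Sigma_1$, $\Sigma_2$, $\Sigma_3$.
\item[(iii)] For $c=0$, the image of $f$ is open in one of the following:
\begin{itemize}
\item[(a)] a product $M^2_0\times\R$, where $n=3$ and $M^2_0$ is a flat surface of $\Hy^3$;
\item[(b)] the product $\Sigma_5$ of a horosphere with $\R$;
\item[(c)] the complete rotation hypersurface $\Sigma_4$.
\end{itemize}
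\item[(iv)] For $c>0$, the image of $f$ is open in the complete rotation hypersurface $\Sigma_6$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:sphere} and \ref{thm:hyp}]
If $c=\e$, then $h$ is constant by Lemma~\ref{le:basic}(i), so the image of $f$ is open in a slice. Assume from now on that $c\neq\e$.

We claim that $q$ either vanishes identically or has no zeros. Otherwise, a connected component $\Omega$ of $\{q\neq0\}$ has a boundary point $z$, and $q(z)=0$. Apply Lemma~\ref{le:basic}(ii) and Proposition~\ref{prop:key} to $f|_\Omega$. By \eqref{eq:implicit} and \eqref{eq:norm}, the function $q\,u(h)^2$ is a nonzero constant on $\Omega$. But $u$ is defined on all of $\R$, so this function is continuous on $M^n_c$, and it vanishes at $z$. This contradiction proves the claim.

Two cases remain. If $n\geq4$ or $q$ has no zeros, then Lemma~\ref{le:basic}(ii) and Proposition~\ref{prop:list} show that $c>\e$ and that the image of $f$ is open in one of the $\Sigma_i$ listed for $\e$ and $c$. If $n=3$ and $q$ vanishes identically, then Proposition~\ref{prop:three} shows that $0\leq\e c<1$. It gives a product over a flat surface when $c=0$, and the local form \eqref{eq:helix} when $c\neq0$. Sorting these conclusions by $\e$ and $c$ yields the two theorems.
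\end{proof}

\begin{remark}
Conversely, all the listed hypersurfaces have the stated curvature. This is clear for slices and products. For the others it suffices to check that $T$ is a multiple of a principal vector $e_1$ and that \eqref{eq:products} holds, since \eqref{eq:gauss} then gives constant curvature $c$.

On $\Sigma_i$, the unit normal $(\e\mu/u)\grad F$ has $W=v/u$ and $\nu=-\e\mu u'/u$. Differentiating gives \eqref{eq:dW}, which by \eqref{eq:wein} is equivalent to \eqref{eq:A}, and \eqref{eq:products} follows.

For \eqref{eq:helix}, the unit normal is $(-B\,\partial_sg_s,\,1)/\sqrt{1+B^2}$. Hence $AT=0$, and $q=0$ for $c=\e/(1+B^2)$. If $k_1,k_2$ are the principal curvatures of $g$, those of $g_s$ are $k_i^s=(k_iC_\e+\e S_\e)/(C_\e-k_iS_\e)$, and $k_1k_2=-\e$ implies $k_1^sk_2^s=-\e$. The principal curvatures of \eqref{eq:helix} on $\{T\}^\perp$ are $-\|T\|k_i^s$, whose product is $-\e\|T\|^2=c-\e$, as required.
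\end{remark}

\end{document}
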